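\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\I{\mathbb I}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\ee{\mathrm e}
\newcommand\Er{\mathrm{Er}}
\newcommand\Var{\operatorname{Var}}
\newcommand\ord{\operatorname{ord}}
\newcommand\wt{\operatorname{wt}}
\newcommand\cB{\mathcal B}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sG{\mathsf G}
\newcommand\sH{\mathsf H}

\begin{document}
\title[A routing model up to the uniqueness threshold]{The fixed-point approximation for a routing model up to the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

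\begin{abstract}
We study dynamic alternative routing on the complete graph with $n$ nodes. Each link has capacity $C$ and is offered calls at rate $\lambda$, and a call that finds its link full tries the best of $d$ random two-link routes. Brightwell and Luczak proved rapid mixing and a fixed-point approximation in equilibrium when $\lambda$ is very small or very large. They suggested that uniqueness of the fixed point should be enough. We prove this for $d=1$, the model of Gibbens, Hunt and Kelly, for all $C$ and $\lambda$. When the fixed point is not unique, we show that the mixing time is at least exponential in $n$, except possibly for finitely many $\lambda$. For general $d$, we extend their theorem to a low and a high range of arrival rates, both with endpoints linear in $C$. In all the rapidly mixing cases, we reduce the error in the approximation from $O(n^{-1/2}\log n)$ to $O(1/n)$, and show that the number of links with a given load has fluctuations of order exactly $n$.
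\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns a loss network in which a call may be carried on two links when its own link is busy. We ask when the equilibrium of the network is described by a fixed point of the associated mean-field equation. Our starting point is the theorem of Brightwell and Luczak~\cite{bl} on this question.

The network is the complete graph on $V_n=\{1,\dots,n\}$. Its edges are called \emph{links}. The \emph{load} of a link is the number of calls using it, and a link with load $C$ is \emph{full}. Calls for each pair $\{u,v\}$ arrive in independent Poisson processes of rate $\lambda>0$. Such a call takes the link $uv$ unless that link is full. In that case, nodes $w_1,\dots,w_d$ are drawn independently and uniformly from $V_n\setminus\{u,v\}$. Among the routes $uw_iv$ that contain no full link, the call takes the first for which the larger of the two loads is least. If there is no such route, the call is lost. An accepted call holds its whole route for an independent exponential time of mean~1. We keep $d$, $C$ and $\lambda$ fixed and let $n\to\infty$.

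Gibbens, Hunt and Kelly~\cite{ghk} introduced the model with $d=1$. They derived a differential equation for a version without the graph structure, and observed that it can have several fixed points; see also Kelly~\cite{k91}. Crametz and Hunt~\cite{ch} and Graham and M\'el\'eard~\cite{gm} showed that the network itself follows this equation over bounded time intervals, from suitable initial states. Luczak~\cite{l12} gave a quantitative version for all $d$.

Brightwell and Luczak~\cite{bl} treated the network in equilibrium, assuming that
\begin{equation}\label{eq.old}
\lambda<\frac1{8d+4}\qquad\text{or}\qquad \lambda\ge 8000\,C^2d\log(240\,C^2d).
\end{equation}
They proved that the fixed point is then unique, that the chain mixes rapidly, and that the distribution of loads at each node is concentrated, with mean within $O(n^{-1/2}\log n)$ of the fixed point. They suggested that these conclusions should hold whenever the fixed point is unique, and singled out $d=C=1$ as a case not settled for all $\lambda$. They also expected that their error bound $O(n^{3/2}\log n)$ for the total number of links with a given load could be improved.

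The later work that we know of concerns models without the graph structure. Martirosyan and Robert~\cite{mr} proved that, for $d=1$ and large $C$, there are three fixed points when $\lambda/C$ has a fixed value in $(\alpha_c,1)$, where $\alpha_c\approx0.937$. They emphasised that stability of the differential equation is hard to prove even when the fixed point is unique. Olesker-Taylor~\cite{ot} studied a model in which rerouted calls take and release capacity on each link separately. For fixed $\lambda/C$ and large $C$, he proved rapid mixing outside $[\alpha_c,1]$ and slow mixing in $(\alpha_c,1)$, with analogous results when several rerouting attempts are allowed.

Here we work with the network itself. For $d=1$ we confirm the suggestion of Brightwell and Luczak in full. For every $d$ we enlarge both ranges in~\eqref{eq.old} and sharpen the conclusions.

As in~\cite{l12,bl}, everything is deduced from a bound on the effect of one extra call on the future of the process. Those papers bound this effect by counting the discrepancies between two coupled copies. We keep track of the signs of the discrepancies as well. Filling a link sends some calls onto its neighbours, but it also blocks rerouted calls that would have used them, and the stability of the fixed point depends on the difference between these two effects. To exploit this, we show that second differences of the semigroup become small, so that first differences nearly satisfy a linear equation. The study of such differences is familiar from the generator approach to Stein's method~\cite{b88}.

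\medskip

A \emph{route} is a single link or a pair of adjacent links. A state $x$ lists the number $x_r$ of calls on each route $r$, and $x(e)=\sum_{r\ni e}x_r$ is the load of the link $e$. Let $S$ be the set of states with all loads at most $C$. The process $(X_t)$ on $S$ has generator $L$, semigroup $(P_t)$ and a unique equilibrium distribution $\pi$. The discrete jump chain of~\cite{bl} has transition matrix $\widehat P=I+L/\big((\lambda+C)\binom n2\big)$. Let $D_j$ be the number of links with load $j$, and $D_{v,j}$ the number of these at the node $v$.

Let $\Delta$ be the set of probability distributions on $\{0,\dots,C\}$. For a distribution $N$ on $\{0,\dots,C\}^2$, let $s_m$ be the probability that both coordinates are at most $m$, and set
$$
W_m(N)=\sum_{k=1}^d(1-s_m)^{k-1}(1-s_{m-1})^{d-k}\quad(0\le m<C),\qquad W_C(N)=0 .
$$
For $\xi\in\Delta$, let $Q_\xi$ be the generator of the chain on $\{0,\dots,C\}$ that moves from $j$ to $j-1$ at rate $j$, and from $j<C$ to $j+1$ at rate
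$$
\nu(j;\xi)=\lambda+2\lambda\,\xi(C)\sum_{i}\xi(i)\,W_{i\vee j}(\xi\otimes\xi).
$$
The differential equation of~\cite{ghk,l12,bl} is then
\begin{equation}\label{eq.ode}
\frac{d\xi_t}{dt}=F(\xi_t),\qquad F(\xi)=\xi Q_\xi .
\end{equation}

\begin{theorem}\label{thm.main}
For $d\ge1$ and $0<\alpha<1/2$ there is a number $C_0(d,\alpha)$ with the following property. Suppose that one of these conditions holds:
\begin{itemize}
\item[(A)] $d=1$, and $F(\eta)=0$ has exactly one solution in $\Delta$;
\item[(B)] $\lambda<1/(2d+1)$;
\item[(C)] $\lambda\le\alpha C$ and $C\ge C_0(d,\alpha)$;
\item[(D)] $\lambda\ge3d^{2/3}C$.
\end{itemize}
Then there are positive constants $K,c,\gamma,n_0$, depending on $d$, $C$ and $\lambda$, such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item For all $x\in S$, all $t\ge0$ and all integers $k\ge0$,
$$
d_{TV}(P_t(x,\cdot),\pi)\le Kn^2\ee^{-\gamma t},\qquad d_{TV}(\widehat P^k(x,\cdot),\pi)\le Kn^2\ee^{-\gamma k/n^2}.
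$$
\item For all $v$, $j$ and $a>0$,
\begin{align*}
\P_\pi(|D_{v,j}-\E_\pi D_{v,j}|\ge a)&\le2\ee^{-ca^2/n},\\
\P_\pi(|D_j-\E_\pi D_j|\ge a)&\le2\ee^{-ca^2/n^2}.
\end{align*}
\item The function $F$ has a unique zero $\eta^*$ in $\Delta$, and every solution of~\eqref{eq.ode} in $\Delta$ satisfies $\|\xi_t-\eta^*\|_1\le K\ee^{-\gamma t}$.
\item For all $v$ and $j$, $\big|\frac1{n-1}\E_\pi D_{v,j}-\eta^*(j)\big|\le K/n$.
\item With $\pi$-probability at least $1-1/n$, we have $|D_{v,j}-(n-1)\eta^*(j)|\le K\sqrt{n\log n}$ for all $v$ and $j$. Also, for all $j$,
$$
cn^2\le\Var_\pi D_j\le\E_\pi\Big(D_j-\tbinom n2\eta^*(j)\Big)^2\le Kn^2 .
$$
\end{enumerate}
\end{theorem}

Conditions (B) and (D) contain the ranges~\eqref{eq.old}, and for large $n$ our conclusions imply those of~\cite{bl}. Part~(4) is in the spirit of Gast's $1/N$ bounds for population processes~\cite{gast}, although here the empirical distribution of loads is not a Markov chain. Our second theorem gives explicit cases of (A), and shows what happens when (A) fails.

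\begin{theorem}\label{thm.converse}
Let $d=1$.
\begin{enumerate}
\item Condition \textup{(A)} holds if $C\le150$, whatever the value of $\lambda$. It also holds whenever $\lambda\ge C$.
\item For each $C$, the following is true for all but finitely many $\lambda$. If \textup{(A)} fails, then there is $c>0$ such that $\max_x d_{TV}(P_t(x,\cdot),\pi)\ge1/3$ for all large $n$ and all $t\le\ee^{cn}$.
\end{enumerate}
\end{theorem}

For $d\ge2$, we do not know whether uniqueness of the fixed point suffices outside the ranges (B)--(D). We have not tried to optimise the exponent in Theorem~\ref{thm.converse}(2); for the model of~\cite{ot}, the lower bound is exponential in the number of links.

Section~\ref{S:prelim} contains estimates over bounded time intervals. In Section~\ref{S:second} we bound second differences, and in Section~\ref{S:linear} we reduce the problem to the stability of a linear equation. We prove stability under (B)--(D) in Section~\ref{S:lowhigh}, and under (A) in Section~\ref{S:one}. Theorem~\ref{thm.main} is deduced in Section~\ref{S:equil}. The last section proves Theorem~\ref{thm.converse}, and an arithmetic lemma used in Section~\ref{S:one}, which shows that a unique fixed point is never degenerate.

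\section{Preliminaries}\label{S:prelim}

Unless we say otherwise, $K$, $c$, $\gamma$ and implied constants are positive, depend only on $d$, $C$ and $\lambda$, and may change from line to line. Further dependence is shown by subscripts. We always take $n$ to be large. For vectors of fixed dimension we use the $\ell_1$ norm.

A \emph{request} $q$ consists of endpoints $uv$ and a list $(w_1,\dots,w_d)$ of other nodes. Each request occurs at rate $\rho=\lambda(n-2)^{-d}$. We say that $q$ \emph{involves} these nodes, \emph{lists} the routes $uw_iv$, and \emph{inspects} the links $uv,uw_i,vw_i$, whether or not they are needed. Let $r_q(x)$ be the route given to $q$ in state $x$, with $r_q(x)=\emptyset$ if the call is lost. Writing $x\pm r$ for the addition or removal of a call on $r$, we have
$$
L\phi(x)=\rho\sum_q\big(\phi(x+r_q(x))-\phi(x)\big)+\sum_rx_r\big(\phi(x-r)-\phi(x)\big).
$$
A given link is inspected at rate at most $(2d+1)\lambda$. The requests that inspect it and involve a given third node have total rate $O(1/n)$. A given two-link route is listed at rate at most $d\lambda/(n-2)$, and two distinct such routes are listed together at rate $O(n^{-2})$.

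We construct $X$ from exponential departure times for the initial calls and a Poisson process $\omega$. A point $(q,s,\tau)$ of $\omega$ is a request with arrival time $s$ and departure time $\tau>s$, and the intensity is $\rho\,\ee^{s-\tau}\,ds\,d\tau$ for each $q$.

Throughout, $U$ is a set of at most two nodes, possibly empty. For $\phi:S\to\R$, put $\phi_t=P_t\phi$, and put $\nabla_r\phi(x)=\phi(x+r)-\phi(x)$ whenever $x,x+r\in S$. Define
$$
\|\phi\|_U=\max\Big(\max_{x,\ r\text{ avoiding }U}|\nabla_r\phi(x)|,\ \ n^{-1/2}\max_{x,\ r}|\nabla_r\phi(x)|\Big).
$$
Thus $\|\phi\|_\emptyset$ is the usual Lipschitz constant, and $\|\phi\|_\emptyset\le\sqrt n\|\phi\|_U$. Give a link weight $\sqrt n$ if it meets $U$, and weight~1 otherwise. If $\wt(r)$ is the total weight of the links of $r$, then $|\nabla_r\phi|\le\wt(r)\|\phi\|_U$.

The next two lemmas are versions of the coupling and concentration estimates of Luczak~\cite{l12}; see also~\cite{bbl}.

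\begin{lemma}\label{lem.couple}
Let $X$ and $X'$ start from $y$ and $y+r$, with the same $\omega$ and the same departure times for the calls of $y$. Then, for $t\le T$, conditionally on the departure times of the initial calls,
$$
\E\big(\phi(X'_t)-\phi(X_t)\big)^2\le K_T\wt(r)^2\|\phi\|_U^2 .
$$
This remains true if fixed points are added to $\omega$, provided that the weights of the links they inspect are added to $\wt(r)$. In particular, $\|\phi_t\|_U\le K_T\|\phi\|_U$ for $t\le T$.
\end{lemma}

\begin{proof}
We keep a multiset of marked links. Initially it consists of the links of $r$ and those inspected by the added points. Whenever a point of $\omega$ inspects a marked link, we add all the links that it inspects. Let $Y_t$ be the total weight of the multiset. By induction, unmarked links have the same load in both copies, so a request that inspects no marked link is routed identically in both. We can pass from $X_t$ to $X'_t$ within $S$ by first removing and then adding the calls that differ. Hence $|\phi(X'_t)-\phi(X_t)|\le2Y_t\|\phi\|_U$.

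Requests involving no node of $U$ increase $Y$ by $O(1)$, at rate $O(Y)$. The others increase it by $O(\sqrt n)$, at rate $O(Z+Y/n)$, where $Z$ is the number of marked links meeting $U$. We have $Z\le Y/\sqrt n$, and so also $Z\le Z^2\le Y^2/n$. The drift of $Y^2$ is therefore at most $KY^2+K(Z+Y/n)(\sqrt nY+n)=O(Y^2)$, and $\E Y_t^2\le\ee^{Kt}Y_0^2$.
\end{proof}

\begin{lemma}\label{lem.conc}
Let $V=n^2\int_0^t\|\phi_s\|_U^2\,ds$ and $b=\sup_{s\le t}\|\phi_s\|_\emptyset$. Then $\Var_x\phi(X_t)\le KV$, and
$$
\P_x\big(|\phi(X_t)-\phi_t(x)|\ge a\big)\le2\exp\Big(-\frac{a^2}{K(V+ab)}\Big)\qquad(a>0).
$$
\end{lemma}

\begin{proof}
The process jumps at rate $O(n^2)$, and it adds or removes a call meeting $U$ at rate $O(n)$. So the martingale $(\phi_{t-s}(X_s))_{s\le t}$ has predictable quadratic variation at most $V'=KV$, and jumps of size at most $b$. Any such martingale moves by $a$ or more with probability at most $2\exp(-a^2/(2V'+2ab))$; see~\cite[Lemma~2.1]{vdg}.
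\end{proof}

Call $\phi$ a \emph{local average} if $|\phi|=O(1)$ and $\|\phi\|_U=O(n^{-3/2})$ for some $U$. Suppose that $X_0$ is deterministic, or consists of direct calls with independent loads. For a local average $\phi$ and $t\le T$, we then have
\begin{equation}\label{eq.local}
\Var\phi(X_t)\le K_T/n,\qquad\P\big(|\phi(X_t)-\E\phi(X_t)|\ge\varepsilon\big)\le4\ee^{-c_T\varepsilon^2n}.
\end{equation}
Indeed, the two lemmas control $\phi(X_t)-\phi_t(X_0)$. The bounded differences inequality~\cite{mcd} controls $\phi_t(X_0)$, because the squared effects of the individual loads sum to $O(n^2\|\phi_t\|_U^2)$.

Let $N_{uv}(x)$ be the empirical distribution of $(x(uw),x(vw))$ over $w\notin\{u,v\}$. If $uv$ is full, a call for $\{u,v\}$ takes a given two-link route of maximum load $m$ with probability $W_m(N_{uv})/(n-2)$. So the load of a link $e$ that is not full increases at rate $\nu_e(x(e);x)$, where, for $j<C$,
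\begin{multline}\label{eq.nu}
\nu_{uv}(j;x)=\lambda+\frac\lambda{n-2}\sum_{w\ne u,v}\Big(\I_{x(uw)=C}\,W_{j\vee x(vw)}(N_{uw})\\
+\I_{x(vw)=C}\,W_{j\vee x(uw)}(N_{vw})\Big).
\end{multline}
This is non-increasing in $j$. Since $0\le W_m\le d$ and $W_C=0$,
\begin{equation}\label{eq.nubound}
\lambda\le\nu_{uv}(j;x)\le\lambda+d\lambda\,N_{uv}(\text{exactly one coordinate is }C),
\end{equation}
with equality on the right if $d=1$. Adding a call changes $\nu_{uv}(j;\cdot)$ by $O(1/n)$ if its route meets $\{u,v\}$, and by $O(n^{-2})$ otherwise. So $\nu_{uv}(j;\cdot)$ is a local average, as are $D_{v,j}/(n-1)$ and the entries of $N_{uv}$.

By a \emph{link chain} we mean a chain on $\{0,\dots,C\}$ with death rate $j$ in state $j$, and with birth rates that are non-increasing in $j$ and may depend on time. In the usual monotone coupling of two copies, the gap falls by~1 at a rate at least equal to the gap. So the copies differ after time $s$ with probability at most $C\ee^{-s}$. For a constant birth rate $\nu$, the stationary law is the Erlang distribution $\Er_\nu(j)\propto\nu^j/j!$. For $0<a\le b$, let $\cP[a,b]$ be the convex hull of the products $\xi\otimes\xi'$ in which both factors lie between $\Er_a$ and $\Er_b$ in stochastic order.

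\begin{lemma}\label{lem.decouple}
Let $2s\le t\le T$. Suppose that $\E_x\nu_e(j;X_{s'})\in[a,b]$ for all $e$, all $j<C$ and all $s'\in[t-s,t]$. Then each $\E_xN_{uv}(X_t)$ lies within $K\ee^{-s}+K_Tn^{-1/2}$ of $\cP[a,b]$.
\end{lemma}

\begin{proof}
Fix links $e=uw$ and $f=vw$, and loads $i,i'$. Consider the link chain with birth rates $\E_x\nu_e(j;X_{s'})$. Let $\psi_{s'}(j)$ be the probability that it is at $i$ at time $t$, given that it is at $j$ at time $s'$. Define $\psi'$ in the same way from $f$ and $i'$.

By the backward equations, only two kinds of term survive in the derivative of $\E_x[\psi_{s'}(X_{s'}(e))\psi'_{s'}(X_{s'}(f))]$. The deviations of the birth rates from their means contribute $O_T(n^{-1/2})$, by~\eqref{eq.local}. Simultaneous jumps of the two loads come from calls on the route $\{e,f\}$, and have expected rate $O(\ee^{-s'}+1/n)$.

Now $\psi_{t-s}$ is within $C\ee^{-s}$ of the constant $\xi(i)$, where $\xi$ is the law at time $t$ of the link chain started from $\Er_a$ at time $t-s$. By monotone coupling, $\xi$ lies between $\Er_a$ and $\Er_b$. The same applies to $\psi'$. So the joint law of $X_t(e)$ and $X_t(f)$ is within the stated distance of $\cP[a,b]$, and we average over $w$.
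\end{proof}

As in~\cite{bl,ot}, we allow a burn-in period. Let $\nu_+(t,n)$ and $\nu_-(t,n)$ be the maximum and minimum of $\E_x\nu_e(j;X_t)$ over $x$, $e$ and $j<C$. By the Markov property, the first is non-increasing in $t$ and the second is non-decreasing. Set
$$
\nu_+=\lim_{t\to\infty}\limsup_{n\to\infty}\nu_+(t,n),\qquad\nu_-=\lim_{t\to\infty}\liminf_{n\to\infty}\nu_-(t,n),\qquad\cP=\cP[\nu_-,\nu_+].
$$
Let $R_\varepsilon$ be the set of states in which every $N_{uv}$ is within $\varepsilon$ of $\cP$.

\begin{lemma}\label{lem.burn}
For each $\varepsilon>0$ there is $T_0$ such that, for large $n$, all $x$ and all $t\ge T_0$, every $\E_xN_{uv}(X_t)$ is within $\varepsilon/2$ of $\cP$. Moreover, for each fixed $T_1>T_0$,
$$
\min_x\P_x\big(X_t\in R_\varepsilon\text{ for all }t\in[T_0,T_1]\big)\to1\qquad(n\to\infty).
$$
\end{lemma}

\begin{proof}
The compact sets $\cP[\nu_--\delta,\nu_++\delta]$ decrease to $\cP$ as $\delta\downarrow0$. So Lemma~\ref{lem.decouple} gives the first assertion at $t=T_0=2s$, for $s$ large. The Markov property and convexity extend it to $t\ge T_0$. For the second assertion, apply~\eqref{eq.local} to all the $N_{uv}$ at a grid of times with spacing of order $n^{-6}$. With probability $1-o(1)$, no grid interval contains two jumps, and then every state visited is occupied at a grid time.
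\end{proof}

\section{Second differences}\label{S:second}

The results of this section hold for all $d$, $C$ and $\lambda$. We fix $T\ge1$ and $U$, and assume that $\|\phi\|_U\le1$. All named links and routes avoid $U$. Terms $o(1)$ tend to zero as $n\to\infty$ with $T$ fixed, uniformly in everything else.

The first lemma says that an extra call in a random place is hidden, once it has departed, by the fluctuations of $\omega$.

\begin{lemma}\label{lem.insert}
Let $y,y+f\in S$, where $f$ is a link. Let $r_1,\dots,r_k$, with $k\le2n$, be routes that have no link in common with each other or with $f$. Let $y_1,\dots,y_k\in S$ be given in one of the following ways:
\begin{itemize}
\item[(i)] $y_i=y+r_i$ for each $i$;
\item[(ii)] each $r_i$ is a single link $g_i$ adjacent to a fixed link $e$, and $y_i$ is obtained from $y$ by replacing a fixed direct call on $e$ by a call on $\{e,g_i\}$.
\end{itemize}
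Then, for $t\le T$,
$$
\frac1n\sum_{i=1}^k\big|\nabla_f\phi_t(y_i)-\nabla_f\phi_t(y)\big|\le K\ee^{-t}+o(1).
$$
\end{lemma}

\begin{proof}
For $t\le1$ this follows from Lemma~\ref{lem.couple}, so let $t\ge1$. Run the processes from $y$, $y+f$, $y_i$ and $y_i+f$ with the same $\omega$ and the same departure times. Give the new or extended call of each $y_i$ the same exponential departure time $\tau$. In case~(ii), $\tau$ is also the departure time of the fixed call in $y$. With superscripts denoting initial states, set
$$
\Psi=\phi(X_t^{y+f})-\phi(X_t^y),\qquad\Psi_i=\phi(X_t^{y_i+f})-\phi(X_t^{y_i}).
$$
These have means $\nabla_f\phi_t(y)$ and $\nabla_f\phi_t(y_i)$.

Fix $\delta\in(0,1/2)$ and condition on $\tau$. By Lemma~\ref{lem.couple}, the values $\tau\in[0,\delta]\cup[t-\delta,t]$ contribute at most $K_T\delta$ to each mean. For the other values, let $J=[\tau,\tau+\delta]$ if $\tau<t$, and $J=(t,\infty)$ if $\tau>t$. For a link $g$, let $H_g$ be the number of points of $\omega$ with endpoints $g$, arrival time in $[0,\delta]$ and departure time in $J$. These are independent Poisson variables with means at least $\lambda\delta^2\ee^{-T}$. So the variables $Z_i=\prod_{g\in r_i}H_g/\E H_g$ are independent, with mean~1 and variance at most $K_{T,\delta}$.

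By the Mecke formula~\cite[Theorem~4.4]{lp}, weighting the law of $\omega$ by $Z_i$ amounts to adding, for each $g\in r_i$, one independent point drawn from the normalised intensity on the set counted by $H_g$. Thus $\E(Z_i\Psi\mid\tau)=\E(\Psi_i'\mid\tau)$, where $\Psi_i'$ is the value of $\Psi$ after these points have been added. By Lemma~\ref{lem.couple}, the conditional second moments of $\Psi$, $\Psi_i$ and $\Psi_i'$ are at most $K_T$. For $\Psi'_i$, we use here that an added point involves a node of $U$ with probability $O(1/n)$.

With probability $1-O(\delta)$, no point of $\omega$ inspecting a link of $r_i$ arrives during $[0,\delta]\cup(J\cap[0,t])$. Suppose that this is so. The links of $r_i$ are not full in $y$ or $y+f$, so the added points are routed directly. By induction, every point of $\omega$ up to time $t$ finds the same loads on the links it inspects in the process from $y_i$ as in the augmented process from $y$. The same is true of $y_i+f$ and $y+f$. If $\tau<t$, the corresponding states at time $t$ are equal. If $\tau>t$, they differ at most by the replacement of a two-link call by two direct calls. So $|\Psi_i-\Psi_i'|\le6\I_{\tau>t}$ on this event. By the Cauchy--Schwarz inequality on its complement,
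$$
\big|\E(\Psi_i-Z_i\Psi\mid\tau)\big|\le6\I_{\tau>t}+K_T\sqrt\delta .
$$
For any fixed signs $\theta_i$, we also have $\E\big(|\Psi\sum_i\theta_i(Z_i-1)|\mid\tau\big)\le K_{T,\delta}\sqrt n$. Hence
$$
\frac1n\sum_i\theta_i(\E\Psi_i-\E\Psi)\le12\ee^{-t}+K_T\sqrt\delta+K_{T,\delta}n^{-1/2}.
$$
The signs and $\delta$ are arbitrary, and the lemma follows.
\end{proof}

Let $\mu(\phi)$ be the largest of all the quantities
$$
|\nabla_e\nabla_f\phi(x)|\qquad\text{and}\qquad|\phi(x+\{e,f\})-\phi(x+e+f)|,
$$
where $e,f$ are distinct links avoiding $U$, adjacent in the second case, and $x,x+e+f\in S$. Clearly $\mu(\phi)\le3\|\phi\|_U$.

\begin{lemma}\label{lem.second}
For each $\delta>0$ there is $T$ such that, for large $n$, we have $\mu(\phi_T)\le\delta\|\phi\|_U$ for all $U$ and $\phi$.
\end{lemma}

\begin{proof}
Fix $e\ne f$, and let $h_t=\nabla_e\nabla_f\phi_t$ on $\{x\in S:x+e+f\in S\}$. We sort the terms of $\partial_th_t(x)=\nabla_e\nabla_fL\phi_t(x)$. The departures of the two extra calls give $-2h_t(x)$. The departures of the calls of $x$, and the requests routed alike in all four states, give a Markov generator applied to $h_t$. The requests that inspect both $e$ and $f$, or inspect one of them and involve a node of $U$, have total rate $O(1/n)$. They contribute $O(n^{-1/2}\|\phi_t\|_U)=o(1)$.

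Each remaining request inspects just one of the two links, say $e$. It takes a route $r$ in $x$ and $x+f$, and a different, possibly empty, route $r'$ in $x+e$ and $x+e+f$. At most one of its candidate routes contains $e$. An extra call on $e$ cannot improve that route, and does not affect the others. Hence
\begin{equation}\label{eq.piv}
e\in r\qquad\text{and}\qquad e\notin r'.
\end{equation}
With $G=\nabla_f\phi_t$ and $y=x+e$, the request contributes $\rho$ times
$$
\big[G(y+r')-G(y)\big]-\big[G(x+r)-G(y)\big]-h_t(x).
$$
The second bracket vanishes unless $r=\{e,g\}$ for some $g$, and each $g$ occurs at rate $O(1/n)$. So Lemma~\ref{lem.insert}(ii) applies to the sum of these brackets.

For the first bracket, group the requests by their endpoints, and note that distinct two-link routes with the same endpoints have no common link. If the endpoints are those of $e$, each non-empty $r'$ occurs at rate $O(1/n)$. For each of the other $2(n-2)$ possible pairs of endpoints, each non-empty $r'$ occurs at rate $O(n^{-2})$, since $r$ must also be listed. We apply Lemma~\ref{lem.insert}(i) to each group. Altogether,
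$$
\partial_th_t=(L'-2)h_t+O(\ee^{-t})+o(1),
$$
where $L'$ is the generator of a Markov chain with killing. Since $|h_0|\le2$, it follows that $|h_t|\le K\ee^{-t}+o(1)$ for $t\le T$.

Now let $e$ and $f$ be adjacent, and let $k_t(x)=\phi_t(x+\{e,f\})-\phi_t(x+e+f)$. The two states have the same loads, so all requests are routed alike in them. The departures of the extra calls give $h_t-k_t$. Thus $\partial_tk_t=(L''-1)k_t+h_t$ for a Markov generator $L''$, and $|k_T|\le K(1+T)\ee^{-T}+o(1)$. As $K$ does not depend on $T$, the result follows.
\end{proof}

\section{The linearised equation}\label{S:linear}

Let $e$ be a link that is not full in $x$. Call a request $q$ \emph{pivotal} for $e$ if the routes $r=r_q(x)$ and $r'=r_q(x+e)$ differ. Then~\eqref{eq.piv} holds. Note that any request that fills $e$ is pivotal for $e$. Let $L_e$ be the generator of $X$ killed at the first request that is pivotal for $e$. It acts on functions of the states in which $e$ is not full. Define
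$$
A_{ef}(x)=\rho\sum_{q\text{ pivotal for }e}\big(\I_{f\in r'}-\I_{f\in r\setminus\{e\}}\big),
$$
and put $A_{ef}(x)=0$ if $e$ is full. Then $A_{ef}(x)=0$ if $f=e$ or $f$ is full, and $\sum_f|A_{ef}(x)|\le K$.

An \emph{array} is a family of numbers $a_e(x)$, indexed by the states $x$ and the links $e$ avoiding $U$, with $a_e(x)=0$ when $e$ is full in $x$. We give arrays the supremum norm $|a|$. Let $\cT_t$ be the semigroup on arrays defined by
\begin{equation}\label{eq.lin}
\partial_ta_e=(L_e-1)a_e+\sum_{f\text{ avoiding }U}A_{ef}a_f\qquad(x(e)<C).
\end{equation}
For $R\subseteq S$, let $\cT^R_t$ be the semigroup defined by the same equation for $x\in R$, with the array held at zero outside $R$. We say that $(d,C,\lambda)$ is \emph{stable} if there are $\varepsilon,K,\gamma>0$ such that $\|\cT_t^{R_\varepsilon}\|\le K\ee^{-\gamma t}$ for all large $n$, all $U$ and all $t\ge0$.

\begin{lemma}\label{lem.decay}
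If $(d,C,\lambda)$ is stable, then, for large $n$ and all $U$, $\phi$ and $t\ge0$,
\begin{equation}\label{eq.decay}
\|\phi_t\|_U\le K\ee^{-\gamma t}\|\phi\|_U .
\end{equation}
\end{lemma}

\begin{proof}
We first remove the restriction to $R=R_\varepsilon$. Define random matrices $M_t$, indexed by the links avoiding $U$, as follows. The matrix $M_0$ is the projection onto the links that are not full in $X_0$. Between requests, $\dot M_t=M_t(A(X_t)-I)$. At a request, we set to zero the columns of the links for which it is pivotal. The backward equation gives $\cT_ta(x)=\E_x[M_ta(X_t)]$. Likewise, $\cT_t^Ra(x)$ is this expectation restricted to paths that stay in $R$ up to time $t$. The absolute row sums of $M_t$ are at most $\ee^{Kt}$. So the Markov property and Lemma~\ref{lem.burn} give, for fixed $t$,
$$
\|\cT_{T_0+t}\|\le\|\cT_{T_0}\cT^R_t\|+\ee^{K(T_0+t)}o(1)\le K\ee^{KT_0-\gamma t}+o(1).
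$$
For a suitable $t$ and all large $n$, this is at most $1/2$. Hence $\|\cT_t\|\le K\ee^{-\gamma_0t}$ for all $t$, for some constant $\gamma_0>0$.

Now let $\|\phi\|_U=1$, and put $m(t)=\|\phi_t\|_U$. Let $a(t)$ be the array with $a_e=\nabla_e\phi_t$ where $e$ is not full. We compare $\partial_ta_e=\nabla_eL\phi_t$ with~\eqref{eq.lin}. The departure of the extra call gives $-a_e$. The other departures and the requests give $L_ea_e$, together with a term $\rho[\phi_t(x+e+r')-\phi_t(x+r)]$ for each pivotal request. The pivotal requests involving a node of $U$ contribute $O(n^{-1/2}m(t))$, both here and in~\eqref{eq.lin}. For any other pivotal request, we split the two-link calls into direct calls and add these one at a time. This gives
$$
\phi_t(x+e+r')-\phi_t(x+r)=\sum_{f\in r'}a_f(t,x)-\sum_{f\in r\setminus\{e\}}a_f(t,x)+O(\mu(\phi_t)).
$$
So $a$ satisfies~\eqref{eq.lin} up to an error $O(\mu(\phi_t)+n^{-1/2}m(t))$, and
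$$
|a(t)|\le K\ee^{-\gamma_0t}+K\int_0^t\ee^{-\gamma_0(t-s)}\big(\mu(\phi_s)+n^{-1/2}m(s)\big)\,ds .
$$
From the definitions, we also have
$$
m(t)\le2|a(t)|+\mu(\phi_t)+\I_{U\ne\emptyset}\,n^{-1/2}\|\phi_t\|_\emptyset .
$$

Given $\delta>0$, take $T$ from Lemma~\ref{lem.second}, and put $\gamma=\min(\gamma_0/2,1/T)$. Then $\mu(\phi_s)\le K_T$ for $s\le T$, and $\mu(\phi_s)\le\delta m(s-T)$ for $s\ge T$. Let $m^*=\sup_{s\le t}\ee^{\gamma s}m(s)$. If $U=\emptyset$, the last two displays give
$$
m^*\le K_T+K(\delta+n^{-1/2})m^*,
$$
where $K$ does not depend on $\delta$ or $T$. Choosing $\delta$ small proves~\eqref{eq.decay} for $U=\emptyset$. For general $U$, that case shows that $n^{-1/2}\|\phi_s\|_\emptyset\le K_T\ee^{-\gamma s}$, and the same argument applies.
\end{proof}

\section{Analysis of the linearised equation -- low and high arrival rates}\label{S:lowhigh}

In this section the signs of the $A_{ef}$ play no part. For a function $\psi:\{0,\dots,C-1\}\to[1,\infty)$, write $\psi_e=\psi(x(e))$ and $\psi_r=\sum_{f\in r}\psi_f$. For a link $e$ that is not full, set
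$$
\Gamma_e(x)=(L_e-1)\psi_e+\rho\sum_{q\text{ pivotal for }e}\big(\psi_{r'}+\psi_{r\setminus\{e\}}\big).
$$
Including the killing, a pivotal request contributes $\rho(\psi_{r'}+\psi_{r\setminus\{e\}}-\psi_e)$ to $\Gamma_e$.

To prove stability, it is enough to find $\psi$ and $\varepsilon$ such that $\Gamma_e\le-c<0$ on $R_\varepsilon$. Indeed, replacing $A_{ef}$ by $|A_{ef}|$ in~\eqref{eq.lin} gives a positive semigroup on $R_\varepsilon$ that dominates $\cT^{R_\varepsilon}_t$, and $\ee^{-\gamma t}\psi_e$ is a supersolution for it when $\gamma=c/\max\psi$.

\begin{lemma}\label{lem.BD}
If \textup{(B)} or \textup{(D)} holds, then $(d,C,\lambda)$ is stable.
\end{lemma}

\begin{proof}
Under (B), take $\psi\equiv1$. The pivotal requests routed directly in $x$ have total rate at most $\lambda$. By~\eqref{eq.nubound}, the others have total rate at most $d\lambda$. So $\Gamma_e\le-1+\lambda+2d\lambda<0$.

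Under (D), take $\psi(j)=C-j$, a weight that also appears in the distance used in~\cite{bl}. Put $\theta=C/\lambda$. Since $\Er_\lambda(j)\le\theta\,\Er_\lambda(j+1)$, we have $\Er_\lambda(\psi\ge k)\le\theta^k$. Also $\nu_-\ge\lambda$. So for $x\in R_\varepsilon$, any $u\ne v$ and a uniformly random $w\notin\{u,v\}$, the following hold up to errors $O(\varepsilon)$:
\begin{gather*}
\P(\psi_{uw}\ge1)\le\theta,\qquad\E(\psi_{uw}-1)_+\le\frac{\theta^2}{1-\theta},\\
\E\big[(\psi_{uw}+\psi_{vw})\I_{\psi_{uw},\psi_{vw}\ge1}\big]\le\frac{2\theta^2}{1-\theta}.
\end{gather*}

The departures and the term $-\psi_e$ contribute at most $C-2$ to $\Gamma_e$. A request with endpoints $e$ contributes $-\rho$, plus $\rho\psi_{r'}$ if it is pivotal. Up to $O(\varepsilon)$, these terms sum to at most $-\lambda+2d\lambda\theta^2/(1-\theta)$. Other requests contribute nothing positive unless they are pivotal. In that case $r=\{e,g\}$ with $\psi_g\ge1$, and the contribution is at most $\rho(\psi_g-1+\psi_{r'})$.

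For each position in the list, the requests with a route $\{e,g\}$ in that position have total rate $2\lambda$. Here $g$ is uniform over the links adjacent to $e$, and $r'$ comes from one of the other $d-1$ positions, which are filled independently. Therefore
$$
\Gamma_e\le-2-\frac\lambda{1-\theta}\Big((1-\theta)^2-4d\theta^2-4d(d-1)\theta^3\Big)+O(\varepsilon).
$$
We have $\theta\le1/(3d^{2/3})$. For $d=1$, the bracket is at least $4/9-4/9=0$. For $d\ge2$, it is at least $0.6-0.36-0.15>0$. So $\Gamma_e\le-1$ for small $\varepsilon$.
\end{proof}

Under (C), we must first show that congestion cannot sustain itself. The reason is that a rerouted call uses only two links.

\begin{lemma}\label{lem.C}
If $\lambda\le\alpha C$ with $\alpha<1/2$, and $C$ is large enough in terms of $d$ and $\alpha$, then $(d,C,\lambda)$ is stable.
\end{lemma}

\begin{proof}
In this proof, implied constants depend only on $d$ and $\alpha$. We claim first that $\nu_+\le C/2$. Fix $\theta\in(\alpha,1/2)$ and any initial state. At time $t$, let $J_e$ be the number of points of $\omega$ with endpoints $e$ that have arrived and not yet reached their departure time, whether or not they were accepted. This is Poisson with mean at most $\lambda$. Let $H_e$ be the number of these points that found $e$ full, and $I_e$ the number of indirect or initial calls on $e$. The load of $e$ is $J_e-H_e+I_e$.

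Put $Z=H_e-\theta I_e$. When $e$ is full, $Z=(1-\theta)H_e+\theta J_e-\theta C\le J_e-\theta C$. Only then can $H_e$ increase, and it does so at rate $\lambda$. Increases of $I_e$ reduce $Z$. Each item counted by $H_e$ or $I_e$ leaves at rate~1. Using $(z+h)_+^2\le z_+^2+2z_+h+h^2$ for the departures, we get, for large $C$,
\begin{align*}
\frac d{dt}\E Z_+^2&\le-2\E Z_+^2+\E(H_e+\theta^2I_e)+2\lambda\E(J_e-\theta C+1)_+\\
&\le-2\E Z_+^2+2C .
\end{align*}
As $Z_+=0$ initially, it follows that $\E H_e\le\theta\E I_e+\sqrt C$ at all times.

Let $h$ be the average of $\E H_e$ over all links, and $h_u$ its average over the links at $u$. For $t\ge\log C$, the initial calls contribute at most~1 to each $\E I_e$. Every other indirect call with endpoints $g$ is counted by $H_g$, and the expected number of them on a given route is at most $d\E H_g/(n-2)$. Summing over all links, over the links at $u$, and over the routes through $uv$, we obtain in turn
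\begin{gather*}
h\le\theta(2h+1)+\sqrt C,\qquad h_u\le\theta(h_u+2dh+1)+\sqrt C,\\
\E I_{uv}\le2d(h_u+h_v)+1 .
\end{gather*}
Since $\theta<1/2$, all three quantities are $O(\sqrt C)$. A full link has $J_e\ge C/2$ or $I_e\ge C/2$, so each link is full with probability $O(C^{-1/2})$. By~\eqref{eq.nubound}, $\nu_+\le\lambda(1+O(C^{-1/2}))\le C/2$, as claimed.

Now take $\psi=1+\chi$, where $\chi(j)=C(3/2)^{j+1-C}$. The mean of $\chi$ under $\Er_{C/2}$ is at most its mean under the Poisson distribution with mean $C/2$. This is $\beta=C(3/2)^{1-C}\ee^{C/4}$, which is exponentially small in $C$. Choose $\varepsilon$ so that, on $R_\varepsilon$, the mean of $\chi$ under each marginal of each $N_{uv}$ is at most $2\beta$. As $\chi(C)\ge1$, we get $\nu_e\le\lambda(1+4d\beta)\le C/2$ from~\eqref{eq.nubound}.

Let $j=x(e)$. A request with endpoints $e$ is pivotal only if $j=C-1$, and then the mean of $\psi_{r'}$ is at most $2+4d\beta\le4$. The other pivotal requests have total rate at most $4d\beta\lambda$. Hence
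$$
\Gamma_e\le-1+\chi(j)\Big(\frac C4-\frac j3\Big)+2C\,\I_{j=C-1}+12d\beta\lambda(1+C).
$$
The second term is exponentially small in $C$ for $j\le3C/4$, and negative for larger $j$. It is at most $-2C$ for $j=C-1$, once $C\ge28$. So $\Gamma_e\le-1/2$ for large $C$.
\end{proof}

\section{Analysis of the linearised equation -- one alternative route}\label{S:one}

In this section $d=1$, and we write $\nu_e(x)$ for $\nu_e(j;x)$. Set
$$
B(\nu)=\Er_\nu(C),\qquad h(p)=1+2p(1-p),\qquad\Lambda(\nu)=\frac\nu{h(B(\nu))}.
$$
Since $\nu(j;\xi)=\lambda h(\xi(C))$, the zeros of $F$ are the distributions $\Er_\nu$ with $\Lambda(\nu)=\lambda$. The function $\Lambda$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Both $B(\nu)$ and $\nu(1-B(\nu))$, which is the mean of $\Er_\nu$, are strictly increasing. The next lemma is proved in Section~\ref{S:fixed}.

\begin{lemma}\label{lem.cusp}
For every positive integer $C$, the functions $\Lambda'$ and $\Lambda''$ have no common zero in $(0,\infty)$.
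\end{lemma}

\begin{lemma}\label{lem.unique}
Suppose that \textup{(A)} holds. Let $\nu$ solve $\Lambda(\nu)=\lambda$, and let $p=B(\nu)$. Then $\nu_-=\nu_+=\nu$, and
$$
\kappa:=2\lambda\,|1-2p|\,B'(\nu)<1 .
$$
\end{lemma}

\begin{proof}
Let $p_\pm=B(\nu_\pm)$ and $k(a,b)=1+a+b-2ab$, so that $k(a,a)=h(a)$. Let $k_+$ and $k_-$ be the maximum and minimum of $k$ on $[p_-,p_+]^2$. By~\eqref{eq.nubound} and Lemma~\ref{lem.burn}, $\lambda k_-\le\nu_-\le\nu_+\le\lambda k_+$. If $\nu_-=\nu_+$, their common value therefore solves $\Lambda=\lambda$, and equals $\nu$.

Suppose that $\nu_-<\nu_+$. Comparing the means of the two Erlang distributions gives
\begin{equation}\label{eq.ratio}
\frac{k_+}{k_-}\ge\frac{\nu_+}{\nu_-}>\frac{1-p_-}{1-p_+}\ge1+p_+-p_- .
\end{equation}
As $k$ is affine in each variable, $k_+$ and $k_-$ are attained at corners of the square. These corners are not adjacent, by~\eqref{eq.ratio}, since $k\ge1$ and its partial derivatives lie in $[-1,1]$. As $k$ is symmetric, they are the two corners on the diagonal. The function $h(a)/(1-a)=1/(1-a)+2a$ is increasing, so~\eqref{eq.ratio} also excludes $(k_+,k_-)=(h(p_-),h(p_+))$. Hence $k_\pm=h(p_\pm)$, which means that $\Lambda(\nu_+)\le\lambda\le\Lambda(\nu_-)$. Then $\Lambda=\lambda$ has a solution in $(0,\nu_-]$ and another in $[\nu_+,\infty)$, contrary to (A).

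By (A), the function $\Lambda-\lambda$ changes sign from negative to positive at $\nu$. If $\Lambda'(\nu)$ were zero, then $\Lambda''(\nu)$ would be too. So Lemma~\ref{lem.cusp} gives
$$
0<h(p)\Lambda'(\nu)=1-2\lambda(1-2p)B'(\nu),
$$
and $\kappa<1$ if $p\le1/2$. If $p>1/2$, we use $\lambda\le\nu$ and $\nu B'(\nu)\le1-p$; the latter holds because the mean is increasing. These give $\kappa\le2(2p-1)(1-p)<1$.
\end{proof}

\begin{lemma}\label{lem.A}
If \textup{(A)} holds, then $(1,C,\lambda)$ is stable.
\end{lemma}

\begin{proof}
Let $\eta=\Er_\nu$ and $R=R_\varepsilon$. By Lemma~\ref{lem.unique}, on $R$ we have $\|N_{uv}-\eta\otimes\eta\|\le\varepsilon$ and $|\nu_e-\nu|\le\lambda\varepsilon$. We shall choose $\varepsilon,\gamma\in(0,1/2]$. Until then, the constants $K$ do not depend on them, and we assume that $n\ge1/\varepsilon$.

\emph{The matrix $A$.} Regard a vector indexed by the links avoiding $U$ as a symmetric matrix on $V_n\setminus U$ with zero diagonal. Let $\sigma=\sigma(x)$ be the matrix of this kind with entries $-1$ at full links and $+1$ at other links. A request can be pivotal for $e=uv$ only if $x(e)=C-1$. Suppose that this is so, and that $uw$ is not full. If $vw$ is not full, then filling $e$ diverts calls onto $uwv$ at rate $\lambda/(n-2)$. If $vw$ is full, then filling $e$ blocks calls on $vuw$ at the same rate. So, for an array $a$,
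$$
\sum_fA_{ef}a_f=\I_{x(e)=C-1}\,\frac\lambda{n-2}(\sigma a+a\sigma)_e .
$$
Write $\sigma=\sigma_0+\sigma_1$, where every entry of $\sigma_0$, including those on the diagonal, is $1-2p$. Let $\cB_ia$ be the matrix $\frac\lambda{n-2}(\sigma_ia+a\sigma_i)$ with its diagonal set to zero. On $R$, the off-diagonal entries of $\sigma_1^2$ are $O(\varepsilon n)$, so its absolute row sums are $O(\varepsilon n^2)$. The spectral norm of $\sigma_1$ is therefore at most $K\sqrt\varepsilon\,n$.

We use three norms on matrices:
\begin{gather*}
|a|_1=\Big(\frac1{n^2}\sum_{u,v}a_{uv}^2\Big)^{1/2},\qquad|a|_2=\max_u\Big(\frac1n\sum_va_{uv}^2\Big)^{1/2},\\
|a|_3=\max_{u,v}|a_{uv}| .
\end{gather*}
They satisfy $|a|_1\le|a|_2\le|a|_3$. Let $M$ be symmetric, with entries in $[-2,2]$ and spectral norm at most $\theta n$. Then $b=(Ma+aM)/n$ satisfies
$$
|b|_1\le2\theta|a|_1,\qquad|b|_2\le2|a|_1+\theta|a|_2,\qquad|b|_3\le4|a|_2 .
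$$
For the middle bound we used that the spectral norm of $a$ is at most $n|a|_1$, and the last bound is the Cauchy--Schwarz inequality. Thus $\cB_0$ and $\cB_1$ are bounded by $K$ in each norm, and on $R$,
\begin{equation}\label{eq.B1}
|\cB_1a|_1\le K\sqrt\varepsilon|a|_1,\quad|\cB_1a|_2\le K|a|_1+K\sqrt\varepsilon|a|_2,\quad|\cB_1a|_3\le K|a|_2 .
\end{equation}

\emph{An integral equation.} Let $\chi_e(s)$ be the indicator of the following event: $e$ is not full at time $0$, no request in $[0,s]$ is pivotal for $e$, the process stays in $R$ during $[0,s]$, and $X_s(e)=C-1$. Fix a time horizon $T$. For matrix-valued functions $b$ on $[0,T]\times R$, set $\|b\|_i=\sup_{t,x}\ee^{\gamma t}|b(t,x)|_i$ and
$$
(\cK b)_e(t,x)=\int_0^t\ee^{-s}\,\E_x\big[\chi_e(s)\,b_e(t-s,X_s)\big]\,ds .
$$
Our norms are monotone in the absolute values of the entries, so $\|\cK b\|_i\le2\|b\|_i$ for each $i$. Let $a(t)=\cT^R_ta(0)$, where $|a(0)|\le1$, and let $b=(\cB_0+\cB_1)a$. Variation of constants gives $a=a^0+\cK b$, where $|a^0(t)|\le\ee^{-t}$. Hence
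\begin{equation}\label{eq.volterra}
b=(\cB_0+\cB_1)a^0+(\cB_0\cK+\cB_1\cK)b .
\end{equation}

\emph{The operator $\cB_0\cK$.} Let $Q$ generate the link chain with birth rate $\nu$. Let $H$ solve $QH(j)=p-\I_{j=C}$, and put $\psi(j)=H(j+1)-H(j)$ for $j<C$, with $\psi(C)=0$. Then $\nu\psi(j)-j\psi(j-1)=p-\I_{j=C}$ for all $j$. So $\psi\ge0$, and taking differences gives
$$
\nu\big(\psi(j+1)-\psi(j)\big)+j\big(\psi(j-1)-\psi(j)\big)-\psi(j)=-\I_{j=C-1}\qquad(j<C).
$$
Differentiating the identity $\sum_j\Er_\nu(j)QH(j)=0$ with respect to $\nu$, with $H$ held fixed, gives $\sum_j\eta(j)\psi(j)=B'(\nu)$.

For $x\in R$ and $e$ not full, it follows that
$$
(L_e-1+\gamma)\psi(x(e))\le-\I_{x(e)=C-1}+K(\varepsilon+\gamma).
$$
Dynkin's formula for the killed process now yields
$$
\int_0^\infty\ee^{-(1-\gamma)s}\,\E_x\chi_e(s)\,ds\le\psi(x(e))+K(\varepsilon+\gamma).
$$
On $R$, the average of $\psi(x(e))$ over the links at any node is $B'(\nu)+O(\varepsilon)$. Therefore
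$$
\|\cB_0\cK b\|_3\le\big(\kappa+K(\varepsilon+\gamma)\big)\|b\|_3 .
$$
Fix $\kappa'\in(\kappa,1)$. Fix $\gamma$ so that this factor is at most $\kappa'$ for all small $\varepsilon$.

\emph{Conclusion.} Expand $(\cB_0\cK+\cB_1\cK)^k$ as a sum of $2^k$ products, and apply it to a function of norm~1 in $\|\cdot\|_3$. There are $O(k^2)$ products in which $\cB_1$ appears at most twice, and each gives a result of norm at most $K\kappa'^{\,k-2}$. In any other product, we use~\eqref{eq.B1}. After the first $\cB_1$, the norm $\|\cdot\|_1$ is at most $K^k\sqrt\varepsilon$, and it remains so. After the second, the same is true of $\|\cdot\|_2$, and after the third, of $\|\cdot\|_3$. Hence
$$
\|(\cB_0\cK+\cB_1\cK)^k\|_3\le Kk^2\kappa'^{\,k-2}+(2K)^k\sqrt\varepsilon .
$$
We choose first $k$ and then $\varepsilon$ to make this at most $1/2$. Iterating~\eqref{eq.volterra} $k$ times bounds $\|b\|_3$, and hence $\|a\|_3$, by a constant independent of $n$, $U$ and $T$. This proves stability.
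\end{proof}

\section{The process in equilibrium}\label{S:equil}

We return to general $d$. The last ingredient is a sharper form of the approximate factorisation used in~\cite{l12,bl}.

\begin{lemma}\label{lem.factor}
Let $X_0$ consist of direct calls, with independent loads of law $\xi\in\Delta$. Let $\zeta_t$ be the law of the load of one link at time $t$. Then, for $t\le T$,
$$
\E\big(\nu_e(j;X_t)-\nu(j;\zeta_t)\big)^2\le K_T/n,\qquad\|\dot\zeta_t-F(\zeta_t)\|\le K_T/n .
$$
If $(d,C,\lambda)$ is stable, then $K_T$ may be taken independent of $T$.
\end{lemma}

\begin{proof}
The implied constants below depend on $T$ only through the variance bound in~\eqref{eq.local}. In the stable case, Lemmas~\ref{lem.conc} and~\ref{lem.decay} make that bound uniform in time.

The law of $X_t$ is invariant under permutations of the nodes. So $\E(D_{w,i}D_{w,j})=(n-1)^2\E N_{uv}(i,j)+O(n)$. By the variance bound, $\E N_{uv}=\zeta_t\otimes\zeta_t+O(1/n)$, and
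\begin{equation}\label{eq.pair}
\E\|N_{uv}-\zeta_t\otimes\zeta_t\|^2=O(1/n).
\end{equation}
The $W_m$ are polynomials, so the first assertion follows from~\eqref{eq.nu} and~\eqref{eq.pair}.

Next we consider triangles. Let $I_e$ be the row vector $(\I_{X_t(e)=j})_j$, and let $Y_e=I_e-\zeta_t$. By the first assertion, the drift of $Y_e$ is $Y_eQ_{\zeta_t}+\delta_e$, where $\E\|\delta_e\|^2=O(1/n)$. Put $\tau_t=\E(Y_{uv}\otimes Y_{uw}\otimes Y_{vw})$. There are no indirect calls initially, so two of these three loads jump together at expected rate $O(1/n)$. By symmetry in $w$, the Cauchy--Schwarz inequality and~\eqref{eq.pair},
$$
\E(\delta_{uv}\otimes Y_{uw}\otimes Y_{vw})=\E\Big(\delta_{uv}\otimes\frac1{n-2}\sum_{w'\ne u,v}Y_{uw'}\otimes Y_{vw'}\Big)=O(1/n).
$$
Here we used that the average is a bounded linear function of $N_{uv}-\zeta_t\otimes\zeta_t$. Thus, up to an error $O(1/n)$, $\tau_t$ satisfies the forward equation of three independent link chains with generator $Q_{\zeta_t}$. We have $\tau_0=0$. The entries of $\tau_t$ sum to zero, and hence so do those of the error. The forward equation contracts such vectors by a factor $K\ee^{-s}$ in time $s$. So $\tau_t=O(1/n)$. Together with the estimate for $\E N_{uv}$, this gives
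\begin{equation}\label{eq.triangle}
\E\big[\I_{X_t(uv)=C}\,(N_{uv}-\zeta_t\otimes\zeta_t)\big]=O(1/n).
\end{equation}

Let $G_j(N)=\sum_i\big(N(i,j)+N(j,i)\big)W_{i\vee j}(N)$. Count the indirect calls by their endpoints. The expected rate per link at which they raise a load from $j$ to $j+1$ is then $\lambda\E[\I_{X_t(uv)=C}\,G_j(N_{uv})]$. Expand the polynomial $G_j$ about $\zeta_t\otimes\zeta_t$, using~\eqref{eq.triangle} for the linear term and~\eqref{eq.pair} for the remainder. Up to $O(1/n)$, the rate is
$$
\lambda\zeta_t(C)G_j(\zeta_t\otimes\zeta_t)=\zeta_t(j)\big(\nu(j;\zeta_t)-\lambda\big).
$$
Direct calls and departures give the other terms of $F(\zeta_t)$ exactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemmas~\ref{lem.BD}, \ref{lem.C} and~\ref{lem.A}, the parameters are stable. So~\eqref{eq.decay} holds.

(1) Any two states are joined in $S$ by at most $Cn^2$ removals and additions of calls. Applying~\eqref{eq.decay} to indicator functions gives the first bound.

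For the second, put $\Theta=(\lambda+C)\binom n2$. We claim that the total jump rate is always at most $\Theta'=(1-\beta)\Theta$, for a constant $\beta\in(0,1)$. If at least a proportion $1/(4d+2)$ of the links are not full, then the departure rate is at most $\big(C-\frac1{4d+2}\big)\binom n2$. Otherwise, at least half of the requests inspect only full links, and are lost. This proves the claim, and so $\|L+\Theta'\|\le\Theta'$ in the supremum norm.

Restrict $L$ to the complex functions with $\pi$-mean zero. There $\|P_t\|\le Kn^2\ee^{-\gamma t}$, so $\|(z-L)^{-1}\|\le Kn^2$ when $\operatorname{Re}z\ge-\gamma/2$. Let $\gamma'=\beta\gamma/4$. If $\operatorname{Re}z\le-\gamma/2$ and $|z+\Theta|\ge\Theta-\gamma'$, then
$$
|z+\Theta'|^2-\Theta'^2=|z+\Theta|^2-\Theta^2-2\beta\Theta\operatorname{Re}z\ge2\Theta\gamma' .
$$
For large $n$, this gives $|z+\Theta'|\ge\Theta'+\gamma'$, and so $\|(z-L)^{-1}\|\le1/\gamma'$. The circle $|z+\Theta|=\Theta-\gamma'$ therefore encloses the spectrum. Integrating $(1+z/\Theta)^k(z-L)^{-1}$ around it gives $\|\widehat P^k\|\le Kn^4\ee^{-\gamma'k/\Theta}$. A total variation distance is at most~1, so it is also bounded by the square root of this quantity.

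(2) We have $\|D_{v,j}\|_{\{v\}}\le2n^{-1/2}$ and $\|D_j\|_\emptyset\le2$. Apply Lemma~\ref{lem.conc} with~\eqref{eq.decay}, and let $t\to\infty$. In both cases $b=O(1)$, while $V=O(n)$ and $V=O(n^2)$ respectively. Only $a\le n$ and $a\le n^2$ respectively need to be considered, and the bounds follow. In the same way, for every $\phi$,
\begin{equation}\label{eq.var}
\Var_\pi\phi\le Kn^2\|\phi\|_\emptyset^2 .
\end{equation}

(3) The set $\Delta$ is invariant under~\eqref{eq.ode}, since $Q_\xi$ is a generator. Let $(\xi_t)$ and $(\xi'_t)$ be solutions in $\Delta$, and start two processes as in Lemma~\ref{lem.factor} from $\xi_0$ and $\xi_0'$. Their initial states can be coupled to differ in at most $C\binom n2\|\xi_0-\xi_0'\|$ calls on average. Applying~\eqref{eq.decay} to the $D_j$ gives $\|\zeta_t-\zeta_t'\|\le K\ee^{-\gamma t}\|\xi_0-\xi_0'\|$. By Lemma~\ref{lem.factor} and Gronwall's lemma, $\zeta_t\to\xi_t$ and $\zeta_t'\to\xi_t'$ as $n\to\infty$. Hence
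$$
\|\xi_t-\xi_t'\|\le K\ee^{-\gamma t}\|\xi_0-\xi_0'\| .
$$
In particular, $F$ has at most one zero in $\Delta$. Taking $\xi_t'=\xi_{t+s}$ and letting $s\downarrow0$ gives $\|F(\xi_t)\|\le K\ee^{-\gamma t}\|F(\xi_0)\|$. So $\xi_t$ converges exponentially fast to a zero $\eta^*$, and
\begin{equation}\label{eq.inverse}
\|\xi_0-\eta^*\|\le K\|F(\xi_0)\|\qquad(\xi_0\in\Delta).
\end{equation}

(4) Let $\zeta$ be the law of one load under $\pi$. Letting $t\to\infty$ in Lemma~\ref{lem.factor} gives $\|F(\zeta)\|\le K/n$. Now apply~\eqref{eq.inverse}.

(5) The upper bounds follow from (2) and (4). For the lower bound, stationarity gives
$$
\sum_{x,y}\pi(x)L(x,y)\big(D_j(y)-D_j(x)\big)^2=-2\operatorname{Cov}_\pi(D_j,LD_j).
$$
Counting only direct arrivals, the left side is at least $\lambda\E_\pi D_{\min(j,C-1)}$. This is at least $cn^2$, because $\eta^*$ is stationary for an irreducible chain and so has no zero coordinate. The bounds after~\eqref{eq.nubound} show that $\|LD_j\|_\emptyset\le K$. So $\Var_\pi LD_j\le Kn^2$ by~\eqref{eq.var}, and the Cauchy--Schwarz inequality gives $\Var_\pi D_j\ge cn^2$.
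\end{proof}

\section{Solutions to $F(\eta)=0$ when $d=1$}\label{S:fixed}

It remains to prove Lemma~\ref{lem.cusp} and Theorem~\ref{thm.converse}. We use the notation of Section~\ref{S:one}. Put
\begin{equation}\label{eq.y}
y=\frac1{B(\nu)}=\frac{C!}{\nu^C}\sum_{j=0}^C\frac{\nu^j}{j!}=1+\frac C\nu+\frac{C(C-1)}{\nu^2}+\dots+\frac{C!}{\nu^C},
\end{equation}
and $z=y-2$. We need four polynomials:
\begin{align*}
\sA&=y^2+2y-2=z^2+6z+6,&\sB&=y^2-4y-2=z^2-6,\\
\sG&=y^2-8y+6=z^2-4z-6,&\sH&=y^2-6y+6=z^2-2z-2 .
\end{align*}
They satisfy $z\sG+y(y-1)\sB=\sA\sH$.

Let $m=C-\nu(y-1)/y$ be the mean spare capacity under $\Er_\nu$, and let $\partial=\nu\,d/d\nu$. Direct calculation, using $h(1/y)=\sA/y^2$, gives
$$
\partial y=-my,\qquad\partial m=-\frac{\nu(y-1-m)}y,\qquad\partial\log\Lambda=1-\frac{2zm}{\sA}.
$$
Also $-\partial m$ is the variance of $\Er_\nu$, so $m<y-1$. Wherever $\Lambda'\le0$, we have $z>0$ and $m\ge\sA/(2z)$. Since $y-1-\sA/(2z)=\sG/(2z)$, it follows that
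\begin{equation}\label{eq.unstable}
\Lambda'(\nu)\le0\quad\Longrightarrow\quad\sG>0,\quad z>2+\sqrt{10},\quad B(\nu)<1/7 .
\end{equation}
At a zero of $\Lambda'$ we have $m=\sA/(2z)$. The derivative of $\sA/(2z)$ with respect to $y$ is $\sB/(2z^2)$. So at such a zero,
\begin{equation}\label{eq.second}
\partial\Big(m-\frac{\sA}{2z}\Big)=\frac{y^2\sA\sB-2\nu z^2\sG}{4yz^3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.converse}(1)]
If (A) fails, then $\Lambda(\nu)=\lambda$ has a solution with $\Lambda'(\nu)\le0$. There $p=B(\nu)<1/7$, so $(1-p)h(p)=1+p(2(1-p)^2-1)>1$. Hence $\lambda<\nu(1-p)<C$.

We next show that, if $\Lambda'$ has any zero, then $C>150$. The rational function $\Lambda'$ is positive beyond its largest zero, so at that zero~\eqref{eq.second} is at most~0. Hence
\begin{equation}\label{eq.C}
C=m+\frac{\nu(y-1)}y\ge\frac{\sA}{2z}+\frac{y(y-1)\sA\sB}{2z^2\sG}=\frac{\sA^2\sH}{2z^2\sG}.
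\end{equation}
Put $t=z-5>0$. Then $\sA/z>t+11$, $\sH=\sG+2y$ and $0<\sG<yt$. So
$$
C>\frac{(t+11)^2(t+2)}{2t}>\frac12\Big(24t+165+\frac{242}t\Big)>150 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.cusp}]
Suppose that $\Lambda'(\nu)=\Lambda''(\nu)=0$. Then $C>150$, by the preceding proof. Also~\eqref{eq.second} vanishes, which gives equality in~\eqref{eq.C}. Thus
\begin{align}
\sA^2\sH&=2Cz^2\sG,\label{eq.I}\\
y^2\sA\sB&=2\nu z^2\sG.\label{eq.II}
\end{align}
Equation~\eqref{eq.I} is monic in $y$, so $y$ is an algebraic integer. By~\eqref{eq.II} and~\eqref{eq.unstable}, $\nu\in\mathbb Q(y)$.

Let $\ell$ be the largest prime dividing $C$. Let $\ord$ be an extension of the $\ell$-adic valuation to $\mathbb Q(y)$, with $\ord\ell=1$, and call an element a \emph{unit} if its valuation is~0. Put $k=\ord C\ge1$; if $\ell=2$, then $k\ge3$. By~\eqref{eq.I}, $\sA$ and $\sH$ are not both units. We claim that
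\begin{equation}\label{eq.ord}
0<\ord\nu<\frac1{\ell-1}.
\end{equation}
If $\ord\nu\le0$, the last expression in~\eqref{eq.y} gives $\ord(y-1)>0$. Both $\sA$ and $\sH$ take the value~1 at $y=1$, so both would be units. If $\ord\nu\ge1/(\ell-1)$, then $\ord(\nu^j/j!)>0$ for all $j\ge1$, because $\ord j!<j/(\ell-1)$. Then~\eqref{eq.y} gives $\ord y<0$, which is impossible. This proves~\eqref{eq.ord}. We now contradict it in each of three cases.

\emph{Case $\ell\ge5$.} Suppose that $\ord\sA>0$. The identities
\begin{gather*}
\sA=z(z+6)+6=(y-1)(y+3)+1,\qquad25\sA=(5y-4)(5y+14)+6,\\
\sA-\sH=8(y-1),\qquad\sA-\sG=2(5y-4)
\end{gather*}
show that $z$, $\sH$ and $\sG$ are units. So $\ord\sA=k/2$ by~\eqref{eq.I}, and $\ord\nu\ge1/2$ by~\eqref{eq.II}. Suppose instead that $\sA$ is a unit, so that $\ord\sH>0$. The identities $\sH=y(y-6)+6=(y-4)(y-2)-2$ and $\sB-\sH=2(y-4)$ show that $y$ and $\sB$ are units. Then~\eqref{eq.II} gives $\ord\nu\le0$.

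\emph{Case $\ell=3$.} Modulo~3 we have $\sA\equiv z^2$ and $\sH\equiv y^2$, so $y$ or $z$ has positive valuation. If $\ord y>0$, then $z$, $\sA$ and $\sB$ are units, and $\ord\sH=k+\ord\sG>1$. This forces $\ord y=1/2$. Then $\ord\sG=1/2$, and~\eqref{eq.II} gives $\ord\nu=1/2$.

If $s=\ord z>0$, then $y$ and $\sH$ are units, and $2\ord\sA=k+2s+\ord\sG$. For $s<1/2$ this reads $4s=k+3s$, which is false. For $s>1/2$ the left side is~2 and the right side is larger. So $s=1/2$. Then $\ord\sG=1/2$, while $\sA$ and $\sB$ have valuation at least~1. Now~\eqref{eq.II} gives $\ord\nu\ge1/2$.

\emph{Case $\ell=2$.} Modulo~2 we have $\sA\equiv\sH\equiv y^2$, so $s=\ord y>0$. By~\eqref{eq.I},
$$
2\ord\sA+\ord\sH=1+k+2\ord z+\ord\sG .
$$
For $s<1/2$ this reads $6s=1+k+4s$, which is false. For $s>1/2$ the left side is~3 and the right side is larger. So $s=\ord z=1/2$, and the right side is at least~6. Since $\ord(\sA-\sH)=3$, this forces $\ord\sA\ge2$. Then $\sB=\sA-6y$ and $\sG=\sA-10y+8$ both have valuation $3/2$. Now~\eqref{eq.II} gives $\ord\nu=\ord\sA-1\ge1$.
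\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.converse}(2)]
We exclude the finitely many critical values of $\Lambda$. If (A) fails for any other $\lambda$, then $\Lambda=\lambda$ has a solution at which $\Lambda'<0$. By~\eqref{eq.unstable}, we can choose $\nu_1<\nu_2$ near it with $\Lambda(\nu_1)>\lambda>\Lambda(\nu_2)$ and $B(\nu_2)<1/7$. Since $1<h\le3/2$ on $(0,1)$, each of the intervals $J_1=[\lambda,\nu_1]$ and $J_2=[\nu_2,2\lambda]$ has a solution $\nu_i^*$ of $\Lambda=\lambda$ in its interior. By part~(1) we have $\lambda<C$, so $B(2\lambda)\le2/3$ by~\eqref{eq.y}.

The function $k$ in the proof of Lemma~\ref{lem.unique} can be written as $k(a,b)=\frac32-\frac12(1-2a)(1-2b)$. So, for some $\delta>0$,
\begin{align*}
\lambda k&\le\lambda h(B(\nu_1))\le\nu_1-2\delta\quad\text{on }B(J_1)^2,\\
\lambda k&\ge\lambda h(B(\nu_2))\ge\nu_2+2\delta\quad\text{on }B(J_2)^2 .
\end{align*}
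Take a large constant $T$, and define the disjoint sets
$$
S_i=\{x\in S:P_t\nu_e(x)\in J_i\text{ for all links }e\text{ and all }t\le T\}\qquad(i=1,2).
$$
Recall that $\nu_e$ always lies in $[\lambda,2\lambda]$.

Let $x\in S_1$ and $t\in[T,2T]$. If all the expected rates have stayed in $J_1$ up to time $t$, then Lemma~\ref{lem.decouple} with $s=T/2$, together with~\eqref{eq.nubound}, gives $P_t\nu_e(x)\le\nu_1-\delta$ for all $e$. By continuity, this bound holds throughout $[T,2T]$. For $t\le T$, the function $P_t\nu_e$ is a local average, and its expectation at $X_T$ is $P_{T+t}\nu_e(x)$. Its derivative in $t$ is $O(n^2)$. Applying~\eqref{eq.local} for every $e$, and for a grid of values of $t$ with spacing $n^{-3}$, we get $\P_x(X_T\notin S_1)\le\ee^{-cn}$. The same argument applies to $S_2$.

Both sets are non-empty. Indeed, let $X_0$ consist of direct calls with independent loads of law $\Er_{\nu_i^*}$. By Lemma~\ref{lem.factor} and Gronwall's lemma, $\E\nu_e(X_t)\to\nu_i^*$ uniformly for $t\le T$. Applying~\eqref{eq.local} to $P_t\nu_e(X_0)$ as above shows that $X_0\in S_i$ with probability $1-o(1)$.

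One of the sets $S_i$ has $\pi(S_i)\le1/2$. From a state in that set, the distance from equilibrium at time $jT$ is at least $1/2-j\ee^{-cn}$, for every positive integer $j$. The distance is non-increasing in time, and the result follows on reducing $c$.
\end{proof}

\end{document}
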